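# The synchronization threshold of globally coupled noisy oscillators with large inertia

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synchronized states of the Kuramoto model with inertia $m$ and noise $D$ are analyzed for large $mD$. Inertia is known to make the bifurcation from incoherence subcritical, but the coupling $K_*$ down to which synchronized states survive has been found only numerically or for small inertia. For any Lipschitz density $g$ of natural frequencies, we prove that $K_*\sim\kappa\sqrt{mD}/\max g$ as $m\to\infty$. The constant $\kappa$ is independent of $g$ and is given by explicit integrals. On this scale of couplings, the amplitudes of all stationary and uniformly rotating states follow one universal curve. For a Lorentzian density, incoherence remains linearly stable up to couplings of order $m$, so the ratio of the two thresholds diverges as $\sqrt m$. A bound on the order parameter, valid whenever $mD\ge1$, is also obtained.

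## I. Introduction

Power grids, arrays of capacitive Josephson junctions and oscillators with adaptive frequencies are all modeled by phases with inertia. Unlike the first-order Kuramoto model with a unimodal frequency distribution, such populations can synchronize abruptly [1,2]. Two couplings then describe the transition. Incoherence becomes unstable at $K_c$, whereas synchronized states already exist at a smaller coupling $K_*$.

We consider the model studied by Acebrón, Bonilla and Spigler [2]. For infinitely many oscillators, the probability density $\rho(\theta,\omega,\Omega,t)$ of phase and frequency, at given natural frequency $\Omega$, obeys

$$
\partial_t\rho+\omega\,\partial_\theta\rho=\frac1m\partial_\omega\big\{[\omega-\Omega-Kr\sin(\psi-\theta)]\rho\big\}+\frac{D}{m^2}\partial_\omega^2\rho, \tag{1}
$$

$$
re^{i\psi}=\int e^{i\theta}\rho\,g(\Omega)\,d\Omega\,d\omega\,d\theta . \tag{2}
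$$

By a *synchronized state* we mean a solution $\rho(\theta-\nu t,\omega,\Omega)$ with $r>0$. It is stationary if $\nu=0$ and a travelling wave otherwise. We define $K_*$ as the infimum of the couplings $K>0$ for which such a state exists.

Reference [2] found $K_c$ and, using a closure suited to small inertia, showed that inertia hardens the bifurcation. Gupta, Campa and Ruffo [3] mapped the resulting first-order transition, estimating the limit of the synchronized phase from simulations. Komarov, Gupta and Pikovsky [4] computed the turning point of the synchronized branch by numerical evaluation of matrix continued fractions. Munyaev *et al.* [5] obtained this branch to first order in $m$. Barré and Métivier [6] analyzed the singular noiseless bifurcation. Recently, Kostin and Smirnov [7] derived the linear and cubic response at any inertia, and found that the bifurcation is subcritical for broad densities. Their expansion is local in $r$ and does not locate $K_*$.

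Here we determine $K_*$ at large inertia, without closure assumptions. Our main results are the following.

(i) Let $g$ be any Lipschitz probability density and let $D>0$ be fixed. Then

$$
\lim_{m\to\infty}\frac{K_*}{\sqrt{mD}}=\frac{\kappa}{\max g},\qquad \frac1\kappa=\max_{x>0}\frac{\Phi(x)}{x}\in(0,\infty), \tag{3}
$$

where $\Phi$ is the explicit function (20). If $K=k\sqrt{mD}$ with fixed $k>\kappa/\max g$, there are at least two synchronized states for all large $m$. Every synchronized state at this coupling satisfies $k\,g(\nu)\,\Phi(x)/x=1+o(1)$, where $x=Kr/D$.

(ii) There is an absolute constant $c_1$ such that, for $mD\ge1$ and any bounded $g$, every synchronized state satisfies

$$
1+\frac{Kr}{D}\le\frac{(\pi c_1\|g\|_\infty K)^2}{mD}. \tag{4}
$$

In the noiseless model, the backward threshold hardly depends on inertia once inertia is large [1,8]. By (4), any fixed amount of noise makes $K_*$ diverge with $m$.

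The limiting one-oscillator density behind $\Phi$ is due to Risken and Vollmer [9,10]. The associated averaging principle is that of Freidlin and Wentzell [11]; see also [12,13]. To locate $K_*$, however, this limit must hold uniformly in the natural frequency and in the mean field, with an error small compared with the mean field itself. Establishing that uniformity is our main task.

Section II gives the self-consistency equations and a bound on the one-oscillator response. Section III treats the limit of large inertia. Section IV derives (i) and (ii) and discusses particular frequency distributions, and Section V contains our conclusions. Two Appendices supply the technical estimates.

## II. Stationary solutions in the rotating frame

### A. Self-consistency equations

We use the parametric form of the problem, as in [4]. Measure $\theta$ from $\psi$, and set

$$
u=\sqrt{\frac Dm},\quad \gamma=\frac1{\sqrt{mD}},\quad x=\frac{Kr}D,\quad v=\frac{\omega-\nu}u,\quad \sigma=\frac{\Omega-\nu}u . \tag{5}
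$$

For each $\sigma$, the probability density $p(\theta,v)$ solves

$$
Hp=\gamma\,\partial_vw,\qquad H=v\partial_\theta-x\sin\theta\,\partial_v,\qquad w=p_v+bp,\qquad b=v-\sigma . \tag{6}
$$

The operator $H$ conserves the energy $E=v^2/2-x\cos\theta$.

Equation (6) is the stationary Kramers equation for a tilted cosine potential. It has a unique probability solution, which is smooth and positive [14,15]. In the stationary process, $b$ differs from a unit-variance Ornstein–Uhlenbeck process by at most $x/\gamma$. Hence $\int e^{\alpha v^2}p<\infty$ for all $\alpha<1/2$. Local hypoelliptic estimates, whose constants grow polynomially with $|v|$, give the same Gaussian decay pointwise for $p$ and its derivatives. This justifies our integrations by parts, for which no uniformity in the parameters is needed.

Write $\langle\cdot\rangle$ for averages over $p$, and put $C_\gamma(x,\sigma)=\langle\cos\theta\rangle$. Then (2) is equivalent to

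$$
\frac{\sqrt{mD}}K=\Psi_m(x,\nu)\equiv\int g(\nu+u\sigma)\,\frac{C_\gamma(x,\sigma)}x\,d\sigma, \tag{7}
$$

$$
0=\int g(\nu+u\sigma)\,\langle\sin\theta\rangle\,d\sigma . \tag{8}
$$

The reflection $S:(\theta,v)\mapsto(-\theta,-v)$ reverses $\sigma$. Thus $C_\gamma$ is even in $\sigma$, and we may take $\sigma\ge0$ in estimates. We assume $\gamma\le1$ throughout. The sign $\lesssim$ denotes an inequality up to an absolute constant, and $c$ denotes positive absolute constants.

### B. Exact relations

Multiplying (6) by a test function $\varphi$ gives

$$
\langle H\varphi\rangle=\gamma\int w\,\varphi_v . \tag{9}
$$

Let $I=\int w^2/p$. The choice $\varphi=E$ gives $\int wv=0$. The choice $\varphi=\log(p+\epsilon)$, with $\epsilon\to0$, gives $I=\int wb$. Using also $\varphi=v$ and $|\int w|\le I^{1/2}$, we find

$$
I=-\sigma\!\int\! w=\sigma(\sigma-\langle v\rangle)=\langle b^2\rangle-1,\qquad \langle\sin\theta\rangle=\frac{\gamma I}{x\sigma},\qquad I\le\sigma^2 . \tag{10}
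$$

Uniqueness and this moment bound imply that $C_\gamma$ and $I$ are continuous in $(x,\sigma)$.

The separatrix $E=x$ divides phase space into three regions: the well $E<x$, and the running regions $E>x$, $\pm v>0$. Let $q$ be a smooth function of $E$, compactly supported in the open energy range of one region and zero in the other two. Then $vq=\varphi_v$ for some $\varphi$ with $H\varphi=0$, so that

$$
\int w\,v\,q=0 . \tag{11}
$$

Next take any $\ell\ge\sqrt x$. Let $\varphi=\operatorname{sgn}(v)(\sqrt{2E}-2\ell)$ for $E>2\ell^2$, and $\varphi=0$ elsewhere. Since $H\varphi=0$, we have $I=-\sigma\int w(1-\varphi_v)$. For $E>2\ell^2$ we have $|1-\varphi_v|\le|1-\varphi_v^2|\le x/E$ and $E\ge v^2/3$. Elsewhere $v^2\le6\ell^2$. The Cauchy–Schwarz inequality therefore yields

$$
I\lesssim\sigma^2\left\langle\frac{\ell^4}{(\ell^2+v^2)^2}\right\rangle . \tag{12}
$$

### C. A bound on the response

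Oscillators with large detuning are seldom trapped, uniformly in the damping. More precisely, Appendix A shows that there is an absolute $\sigma_0$ such that, for $\sigma\ge\sigma_0(1+\sqrt x)$,

$$
p(\theta,v)\le h(\theta)\,e^{-v^2/4}\quad\text{for }v\le\frac\sigma{320},\qquad \|h\|_{L^2}\lesssim e^{-c\sigma^2}. \tag{13}
$$

In this range, (12) with $\ell=\sqrt x$ gives

$$
I\lesssim x^2/\sigma^2+e^{-c\sigma^2}. \tag{14}
$$

We claim that, for an absolute $c_1$ and all $x>0$, $\sigma$ and $\gamma\le1$,

$$
|C_\gamma(x,\sigma)|\le\frac{c_1x}{1+x+\sigma^2}. \tag{15}
$$

The case $x\le1$ is treated in Appendix B. Let $x\ge1$. For $\sigma<\sigma_0(1+\sqrt x)$, it suffices to use $|C_\gamma|\le1$. For larger $\sigma$, choose a smooth cutoff $\zeta(v)$, varying on the scale $\sigma$, equal to 1 for $v\le\sigma/640$ and to 0 for $v\ge\sigma/320$. Put $F=(1-\zeta)/v$, so that $|F'|\lesssim\sigma^{-2}$. Equation (9) with $\varphi=F\sin\theta$ reads

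$$
C_\gamma=\langle\zeta\cos\theta\rangle+x\langle F'\sin^2\theta\rangle+\gamma\int wF'\sin\theta .
$$

By (13) and (14), $|C_\gamma|\lesssim e^{-c\sigma^2}+(x+I^{1/2})/\sigma^2\lesssim x/\sigma^2$, as required.

## III. Large inertia limit

### A. The limiting density

For $E>x$, define

$$
\bar v(E)=\frac1{2\pi}\int_{-\pi}^{\pi}\sqrt{2(E+x\cos\theta)}\,d\theta .
$$

Let $a=0$ in the well and $a=\pm\int_x^EdE'/\bar v(E')$ in the running regions. The Risken–Vollmer density and its response are

$$
p_0=\frac{e^{-E+\sigma a}}{\int e^{-E+\sigma a}\,d\theta\,dv},\qquad C_0(x,\sigma)=\int p_0\cos\theta\,d\theta\,dv . \tag{16}
$$

We first show that, along any sequence $(\gamma_n,x_n,\sigma_n)\to(0,x,\sigma)$ with $x>0$,

$$
C_{\gamma_n}(x_n,\sigma_n)\to C_0(x,\sigma),\qquad \liminf I_n\ge\sigma^2\int_{E<x}p_0 . \tag{17}
$$

By (10), the $p_n$ are tight and $w_n/p_n$ is bounded in $L^2(p_n)$. Along a subsequence, $p_n$ converges weakly to a probability measure $p$, and $w_n$ to a measure $Jp$ with $\int J^2dp\le\liminf I_n$. The limit satisfies $Hp=0$, $\partial_vp+bp=Jp$, and (11).

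Since $\partial_vp$ is a finite measure, $p$ gives no mass to the separatrix or to the bottom of the well. Within each region, $Hp=0$ implies $p=f(E)$. Equation (11) then becomes, in the sense of distributions, $f'+f=0$ in the well and $f'+f=\pm\sigma f/\bar v$ in the running regions.

A jump across the separatrix would give a singular part to $\partial_vp=(J-b)p$, which is impossible. Therefore $p=p_0$. As $J=-\sigma$ in the well, (17) follows.

### B. Uniformity in the mean field

The preceding argument says nothing about $C_\gamma/x$ when $x$ also tends to zero. Appendix B proves that, whatever the relative rates in $(\gamma_n,x_n,\sigma_n)\to(0,0,\sigma)$,

$$
\frac{C_{\gamma_n}(x_n,\sigma_n)}{x_n}\to\chi(\sigma)=\frac12\int_0^\infty\eta\,e^{-\eta^2/2}\cos(\sigma\eta)\,d\eta . \tag{18}
$$

This is the large-inertia limit of the linear response found in [2,7].

By (17), $C_0$ also obeys (15). A diagonal argument shows that (18) also holds with $C_0$ in place of $C_{\gamma_n}$. Consequently $(C_\gamma-C_0)/x\to0$ uniformly on bounded sets of $(x,\sigma)$. Outside such sets we use

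$$
\frac{(1+\sigma^2)^{3/4}}{1+x+\sigma^2}\le(1+x+\sigma^2)^{-1/4}.
$$

We conclude that there is a function $\delta(\gamma)$, tending to zero with $\gamma$, such that

$$
|C_\gamma(x,\sigma)-C_0(x,\sigma)|\le\frac{\delta(\gamma)\,x}{(1+\sigma^2)^{3/4}}\qquad\text{for all }x>0,\ \sigma\in\mathbb R . \tag{19}
$$

### C. The scaling function

Define

$$
\Phi(x)=\int_{-\infty}^\infty C_0(x,\sigma)\,d\sigma . \tag{20}
$$

By (15), $\Phi$ is continuous and $|\Phi(x)|\lesssim\sqrt x$. The function $\chi$ is integrable, and it is the Fourier transform of $|\eta|e^{-\eta^2/2}/4$, which vanishes at the origin. Thus $\int\chi\,d\sigma=0$, and dominated convergence gives

$$
\Phi(x)/x\to0\qquad\text{as }x\to0\text{ and as }x\to\infty . \tag{21}
$$

So the linear response cancels on integration over the detuning. We now show that the nonlinear response does not.

Put $\sigma=s\sqrt x$ with $s\ge0$, and scale $v$ by $\sqrt x$. Then $p_0\propto\exp[x(-E+sa)]$, where $E$ and $a$ are now those for $x=1$. As $x\to\infty$, the density concentrates on the maxima of $-E+sa$. This function equals 1 at the bottom of the well. Since $\bar v\ge\sqrt{2(E-1)}$, it is at most $s^2/2-1$ in the running regions. Hence $C_0\to1$ for $s<2$.

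For $s>2$, the only other possible location of the maximum is the forward orbit with $\bar v(E)=s$. On this orbit the phase has weight proportional to $(1+E^{-1}\cos\theta)^{-1/2}$. Pair the angles with cosines $\pm z$, $z\ge0$, and call their weights $A_\pm$. Then

$$
\frac{A_--A_+}{A_-+A_+}\le\frac{A_-^2-A_+^2}{A_-^2+A_+^2}=\frac zE .
$$

The orbit average of $\cos\theta$ is therefore at least $-1/E$. Since $\bar v^2\le2E$, this is at least $-2/s^2$. Fatou's lemma, justified by (15), yields

$$
\liminf_{x\to\infty}\frac{\Phi(x)}{\sqrt x}\ge2\left(2-\int_2^\infty\frac{2\,ds}{s^2}\right)=2 . \tag{22}
$$

Together with (21), this shows that $\Phi(x)/x$ attains a positive maximum $1/\kappa$ at some $x_*>0$.

## IV. Threshold of synchronization

Inserting (15) in (7) gives $\sqrt{mD}/K\le\pi c_1\|g\|_\infty/\sqrt{1+x}$. This is result (ii).

Now let $g$ be Lipschitz. Equations (15) and (19) give

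$$
\left|\Psi_m(x,\nu)-g(\nu)\frac{\Phi(x)}x\right|\lesssim\|g\|_\infty\,\delta(\gamma)+\int\frac{|g(\nu+u\sigma)-g(\nu)|}{1+\sigma^2}\,d\sigma . \tag{23}
$$

The right side tends to zero as $m\to\infty$, uniformly in $x$ and $\nu$. With (7), this proves the amplitude relation in (i), and also the lower bound

$$
\liminf_{m\to\infty}\frac{K_*}{\sqrt{mD}}\ge\frac{\kappa}{\max g}.
$$

For the converse, fix $k>\kappa/\max g$ and put $K=k\sqrt{mD}$. Choose $\nu_-<\nu_+$ on either side of a maximum of $g$, such that $kg>\kappa$ on $[\nu_-,\nu_+]$ and $g'(\nu_-)>0>g'(\nu_+)$. This is possible because $g$ is absolutely continuous and vanishes at infinity.

By (21) and (23), there are $x_1<x_*<x_2$ such that, for all large $m$ and all $\nu\in[\nu_-,\nu_+]$,

$$
k\Psi_m(x_1,\nu)<1,\qquad k\Psi_m(x_*,\nu)>1,\qquad k\Psi_m(x_2,\nu)<1 .
$$

By (10), and since $I$ is even in $\sigma$, Eq. (8) is equivalent to

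$$
\Xi_m(x,\nu)\equiv\int_0^\infty\frac{g(\nu+u\sigma)-g(\nu-u\sigma)}{2u\sigma}\,I\,d\sigma=0 .
$$

For $x\in[x_1,x_2]$, Eqs. (10) and (14) bound $I$ by a fixed multiple of $(1+\sigma^2)^{-1}$. Hence, uniformly in this interval,

$$
\Xi_m(x,\nu_\pm)=g'(\nu_\pm)\int_0^\infty I\,d\sigma+o(1).
$$

By (17) and Fatou's lemma, the last integral is bounded away from zero, uniformly in $x\in[x_1,x_2]$, for large $m$. Thus $\Xi_m$ has opposite signs on the lines $\nu=\nu_\pm$.

The Poincaré–Miranda theorem now gives a common zero of $k\Psi_m-1$ and $\Xi_m$ in each of the rectangles $[x_1,x_*]\times[\nu_-,\nu_+]$ and $[x_*,x_2]\times[\nu_-,\nu_+]$. Neither zero lies on $x=x_*$, so they are distinct. This completes the proof of (i).

Notice that $r=ux/k$, and that (21) confines $x$ to a compact subset of $(0,\infty)$. The states near threshold therefore have $r$ of order $m^{-1/2}$. We next consider particular distributions.

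(a) *Even density with its maximum at the origin.* Here $\nu=0$ solves (8). Since $\Psi_m\to0$ as $x\to\infty$, stationary synchronized states exist for every $K$ above $[1+o(1)]K_*$.

For large fixed $k$, Eqs. (22) and (23) give $k\Psi_m>1$ at $x=[kg(0)]^2$ once $m$ is large. There is then a state with $r\ge g(0)^2K/m$. Thus the bound $r\lesssim\|g\|_\infty^2K/m$ contained in (4) is sharp up to a constant.

(b) *Lorentzian density,* $g=\varepsilon/[\pi(\varepsilon^2+\Omega^2)]$. Summing the series in the dispersion relation of [2] gives

$$
1=\frac K2\int_0^\infty(1-e^{-t/m})\exp\!\big[mD(1-e^{-t/m})-(\lambda+\varepsilon+D)t\big]\,dt .
$$

The kernel is positive, so instability sets in at $\lambda=0$. By dominated convergence, $K_c\sim2m\varepsilon^2$. Combining this with (3),

$$
K_*\sim\pi\kappa\varepsilon\sqrt{mD},\qquad \frac{K_c}{K_*}\sim\frac{2\varepsilon}{\pi\kappa}\sqrt{\frac mD}. \tag{24}
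$$

Synchronized states thus coexist with linearly stable incoherence over all but a vanishing fraction of the range $0<K<K_c$.

(c) *Bimodal distributions.* For Lipschitz $g$, result (i) shows that the first states to appear rotate at frequencies close to those of the highest peaks. For $g=[\delta(\Omega-\Omega_0)+\delta(\Omega+\Omega_0)]/2$, stationary states satisfy $r=C_\gamma(x,\Omega_0/u)$. By (15), they require $c_1K\ge D+m\Omega_0^2$.

(d) *Densities of thermal width.* Let $g(\Omega)=u^{-1}\tilde g(\Omega/u)$, with $\tilde g$ a fixed even density. This scaling allows $K/D$ to stay finite as $m\to\infty$, the regime simulated in [3]. By (19), the lowest coupling $K$ admitting a stationary synchronized state satisfies

$$
\frac DK\longrightarrow\sup_{x>0}\frac1x\int\tilde g(\sigma)\,C_0(x,\sigma)\,d\sigma .
$$

## V. Conclusions

At large inertia, a mean field of order $D$ can trap only those oscillators whose natural frequencies lie within the thermal width $\sqrt{D/m}$ of the collective frequency. Their linear response cancels to leading order, which pushes $K_c$ up to order $m$ in the Lorentzian case. Their nonlinear response does not cancel, and it sustains synchronization down to $K_*\sim\kappa\sqrt{mD}/\max g$. This determines the size of the hardening effect found in [2].

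Our results concern the existence of stationary states and travelling waves. We have not proved their stability, nor excluded solutions with time-dependent $r$, such as standing waves. The constant $\kappa$ is specified by (3), (16) and (20), but we have not evaluated it numerically.

## Appendix A: Decay of the trapped population

We prove (13) by an energy estimate with an exponential weight, in the manner of Agmon. Put $V=\sigma/160$ and $V_0=V/2$. For $\sigma_0$ large enough, $V_0\ge\max(1,2\sqrt x)$. On $-\pi\le\theta\le\pi$, define $Y=x(1+\cos\theta)\le V^2/8$ and

$$
\Lambda_1=\frac{v^2}2-Y+\gamma\sigma(\pi-\theta),\qquad \Lambda_2=40\left(Y-\frac{v|v|}2\right),
$$

$$
\Lambda=\max\{\min(\Lambda_1,\Lambda_2),\,-20V^2\}.
$$

Multiply (6) by $pe^\Lambda$, and set $y=pe^{\Lambda/2}$. Integration by parts gives

$$
\int\left[y_v^2+\left(\mathcal V-\tfrac12\right)y^2\right]=-\frac1{2\gamma}\int v\,p(\pi,v)^2\left[e^{\Lambda(\pi,v)}-e^{\Lambda(-\pi,v)}\right]dv, \tag{A1}
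$$

where

$$
\mathcal V=\frac{b\Lambda_v}2-\frac{\Lambda_v^2}4-\frac{H\Lambda}{2\gamma}.
$$

The bracket on the right of (A1) vanishes for $v>0$ and is nonpositive for $v<0$. The right side is therefore nonpositive. Since $\Lambda$ is locally Lipschitz, we may compute $\mathcal V$ piece by piece.

(a) Where $\Lambda=\Lambda_1$, we have $H\Lambda=-\gamma\sigma v$ and $\mathcal V=v^2/4$.

(b) Where $\Lambda=\Lambda_2$ and $v>0$, we have $H\Lambda=0$ and $v^2\le V^2+2Y\le5V^2/4$. Thus

$$
\mathcal V=20v(\sigma-21v)\ge15\sigma v\ge v^2/4+v .
$$

(c) Where $\Lambda=\Lambda_2$ and $v<0$,

$$
\mathcal V=40|v|\left[\frac{\sigma+|v|}2-10|v|-\frac{x\sin\theta}\gamma\right].
$$

The condition $\Lambda_2\le\Lambda_1$ reads $41Y+39v^2/2\le\gamma\sigma(\pi-\theta)$. It gives $v^2\le\sigma$, so $10|v|\le\sigma/8$ for large $\sigma_0$. For $0<\theta<\pi$, we have $Y\ge2x(\pi-\theta)^2/\pi^2$, and the same condition gives

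$$
x\sin\theta\le x(\pi-\theta)\le\pi^2\gamma\sigma/82\le\gamma\sigma/8 .
$$

For $\theta\le0$ this bound on $x\sin\theta$ is trivial. Hence $\mathcal V\ge10\sigma|v|\ge v^2/4$.

(d) Where $\Lambda=-20V^2$, we have $\mathcal V=0$. This occurs only for $v\ge V$.

The strip $V_0\le v\le V_0+1$ belongs to case (b), because $\Lambda_2\le0\le\Lambda_1$ there. Also, $\Lambda\le-15V^2$ for $v>V$. With $\varpi=\min(v,V)/2$, we have

$$
\int(y_v+\varpi y)^2=\int\left[y_v^2+(\varpi^2-\varpi')y^2\right].
$$

Equation (A1) therefore implies

$$
\int\Sigma\,d\theta\le V^2e^{-15V^2}\|p\|_2^2,\qquad \Sigma(\theta)=\int_{-\infty}^V\left(y_v+\frac{vy}2\right)^2dv+\int_{V_0}^{V_0+1}y^2\,dv .
$$

Let $v\le V_0$, and integrate $(ye^{v^2/4})_v$ from $v$ to a point of the strip. The Cauchy–Schwarz inequality gives $y^2\lesssim e^{V^2/2}\Sigma(\theta)$. In this range, $\Lambda\ge v^2/2-6V^2$. Thus $h(\theta)=\sup_{v\le V_0}pe^{v^2/4}$ satisfies

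$$
\|h\|_2\lesssim e^{-4V^2}\|p\|_2 . \tag{A2}
$$

It remains to bound $\|p\|_2$ uniformly in $\gamma$. Identity (A1) with $\Lambda=0$ gives $\|p_v\|_2^2=\|p\|_2^2/2$. Let $n(\theta)=\int p\,dv$. Nash's inequality in $v$ and Hölder's inequality in $\theta$ yield

$$
\|p\|_2^2\lesssim\|n\|_2^{4/3}\|p_v\|_2^{2/3},
$$

so $\|p\|_2\lesssim\|n\|_2$. By (6), the current $\int vp\,dv$ is independent of $\theta$. By (10), it is at most $\sigma/2\pi$. Therefore

$$
n\le\frac\sigma{2\pi}+\int_{v<1}(1-v)\,p\,dv\lesssim\sigma+h .
$$

For large $\sigma_0$, Eq. (A2) lets us absorb the term in $h$, giving $\|p\|_2\lesssim\sigma$. Then (A2) proves (13).

## Appendix B: Response to a weak mean field

Let $x\le1$, and set

$$
\ell=\max(\gamma^{1/3},x^{1/2}),\qquad \xi=x/\ell^2,\qquad \mu=\gamma/\ell^3 .
$$

Both $\xi$ and $\mu$ lie in $(0,1]$, and at least one of them equals 1.

### 1. An exact formula

Define $\eta(t)=(1-e^{-\gamma t})/\gamma$, $A(t)=\exp(-\ell^3\int_0^t\eta^2)$, and

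$$
R(v)=-\int_0^\infty A(t)\,e^{i[v\eta+\sigma(t-\eta)]}\,dt .
$$

Differentiating the integrand in $t$ shows that $ivR-\gamma bR'+\ell^3R''=1$. Equation (9) with $\varphi=e^{i\theta}R$, together with $\ell^3-\gamma=(1-\mu)\ell x$, then gives

$$
\frac{C_\gamma}x=\operatorname{Re}\langle e^{i\theta}G_v\rangle,\qquad G=R\sin\theta+(1-\mu)\ell R' . \tag{B1}
$$

Consider $t=t_1+it_2$ with $t_1\ge0$ and $0\le t_2\le1/\ell$. Put $d=\ell\eta(t_1)\le\ell t_1$. By concavity of $\eta$, the real segment contributes at least $\ell t_1d^2/3$ to $\ell^3\int_0^t\eta^2$. Since $|\eta'|\le1$, the vertical segment contributes at most $(d+1)^2$ in modulus. Moreover $d>1/2$ when $\ell t_1\ge1$. Hence

$$
|A(t)|\lesssim e^{-\ell t_1/12}. \tag{B2}
$$

In the same strip, $|\eta|\le|t|$ and $0\le\operatorname{Im}\eta\le t_2$. For $v\ge\sigma/640$, it follows that

$$
\operatorname{Im}[v\eta+\sigma(t-\eta)]\ge\sigma t_2/640 .
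$$

Deforming the contour to $0\to i/\ell\to i/\ell+\infty$ gives $|R^{(j)}|\lesssim\sigma^{-j-1}$ for $j=1,2$. Thus

$$
|G_v|\lesssim\sigma^{-2}\qquad\text{for }v\ge\sigma/640,\ \sigma\ge1 . \tag{B3}
$$

### 2. Proof of (15)

If $\ell\ge1/7$, then $|G_v|\lesssim1$ everywhere by (B2). In that case (15) follows from (B1), (B3) and (13).

Assume now $\ell<1/7$, so that $2\gamma\le\ell/24$. Using $\eta$ as integration variable,

$$
R=-\int_0^\infty B(\eta)e^{i\eta v}d\eta,\qquad B=Ae^{\gamma t+i\sigma(t-\eta)},
$$

with $B=0$ for $\eta\ge1/\gamma$. Since $B'=e^{\gamma t}B(\gamma+i\sigma\gamma\eta-\ell^3\eta^2)$, Eq. (B2) gives

$$
|B|\lesssim e^{-c\ell\eta},\qquad |B'|\lesssim(1+\sigma)\,\ell\,e^{-c\ell\eta}. \tag{B4}
$$

Write $[f]=\int(\int|f|^2dv)^{1/2}d\theta$. If $F=\int_0^\infty\hat F(\theta,\eta)e^{i\eta v}d\eta$, Plancherel's theorem gives

$$
\Big|\int Ff\Big|\lesssim\sup_\theta\|\hat F\|_2\,[f],\qquad \Big|\int Ff\Big|\lesssim\sup_\theta\Big\|\frac{\hat F}{1+\eta}\Big\|_2\big([f]+[f_v]\big). \tag{B5}
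$$

By (B4), $|\hat G|\lesssim1$ and $\|\hat G\|_2\lesssim\ell^{-1/2}$.

By (10), $N\equiv\int\sup_vp\,d\theta\le\int|p_v|\lesssim1+\sigma$. Equation (12) and the Cauchy–Schwarz inequality then yield

$$
I\lesssim(1+\sigma)^3\ell,\qquad [w]^2\le NI,\qquad [p]^2\le N,\qquad [bp]^2\le N\langle b^2\rangle . \tag{B6}
$$

(a) *Case $\sigma\ge2\sigma_0$.* Split (B1) using the cutoff $\zeta$ of Section II C. By (B3), the part containing $1-\zeta$ is $O(\sigma^{-2})$. The other part is

$$
\langle\zeta e^{i\theta}G_v\rangle=-\int e^{i\theta}G\,(\zeta w+f),\qquad f=(\zeta'-b\zeta)p .
$$

On the support of $\zeta$, we can use (13) in place of $N$ in (B6), also with polynomial weights in $b$. Since $p_v=w-bp$, we obtain

$$
[\zeta w]\lesssim\ell^{1/2}e^{-c\sigma^2},\qquad [f]+[f_v]\lesssim e^{-c\sigma^2}.
$$

The two inequalities in (B5) bound this part by a multiple of $e^{-c\sigma^2}$.

(b) *Bounded $\sigma$.* From here on, constants may depend on the bound for $\sigma$. We have

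$$
\langle e^{i\theta}G_v\rangle=-\int e^{i\theta}Gw-\sigma\langle e^{i\theta}G\rangle+\langle e^{i\theta}vG\rangle . \tag{B7}
$$

The first two terms are bounded, by (B5) and (B6). For the third, use

$$
vR=-i-i\int B'e^{i\eta v}d\eta,\qquad vR'=(vR)'-R .
$$

These show that $vG+i\sin\theta$ has Fourier amplitude $O(\ell)$. The third term therefore equals $-i\langle e^{i\theta}\sin\theta\rangle+O(\ell)$. This completes the proof of (15).

### 3. Proof of (18)

Let $\ell\to0$ along a sequence on which $\sigma$ converges. Passing to a subsequence, we may assume that $\xi$ and $\mu$ converge too. We keep the same letters for the limits.

Since $I\to0$, any weak limit of $p$ satisfies $p_v+bp=0$ and $v\,\partial_\theta p=0$. It is therefore the uniform Maxwellian with mean $\sigma$.

The amplitude $\hat G$ converges boundedly to $-\sin\theta$. By (B6), the functions $\langle e^{i\theta}\sin\theta\,e^{i\eta v}\rangle$ are bounded in $L^2((1+\eta^2)d\eta)$, so their pointwise convergence also holds in $L^1$. The last two terms of (B7) thus tend to

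$$
\frac12+\frac{i\sigma}2\int_0^\infty e^{i\sigma\eta-\eta^2/2}d\eta ,
$$

whose real part is $\chi(\sigma)$.

The first term of (B7) comes from a layer of width $\ell$ around $v=0$ and need not be small. We show that its real part vanishes in the limit, by symmetry.

(a) *The layer equation.* Put $v=\ell s$, $W=w(\theta,\ell s)$ and $P=[p(\theta,\ell s)-\bar p]/\ell$, where $\bar p$ is a constant. With $H_\xi=s\partial_\theta-\xi\sin\theta\,\partial_s$, Eq. (6) becomes

$$
H_\xi P=\mu W_s,\qquad P_s=W-(\ell s-\sigma)p . \tag{B8}
$$

By (B6), $\int W^2/p\,d\theta\,ds$ is bounded, and $W$ and $P_s$ are bounded in $L^1_{\rm loc}$.

Take a smooth $\vartheta\ge0$ supported in $[1,2]$, with $\int s\vartheta\,ds=1$. Then

$$
\frac{d}{d\theta}\int s\vartheta P\,ds=\int(\xi\sin\theta\,\vartheta P_s-\mu\vartheta'W)\,ds . \tag{B9}
$$

Choose $\bar p$ so that $\int s\vartheta P\,ds$ has zero mean in $\theta$. Then $\bar p$ is bounded, and (B9) shows that $P$ is bounded in $L^1_{\rm loc}$.

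Along a subsequence, $\bar p\to p_\infty$ and $\sqrt p\to\sqrt{p_\infty}$ in $L^2_{\rm loc}$, while $W/\sqrt p$ converges weakly in $L^2$. Thus $W$ converges weakly in $L^1_{\rm loc}$ to some $W_\infty\in L^2$. Along a further subsequence, $P$ converges to a distribution $P_\infty$ with $\partial_sP_\infty=W_\infty+\sigma p_\infty$.

The symmetrized function $Q=P_\infty+P_\infty\circ S$ satisfies

$$
H_\xi Q=\mu Q_{ss},\qquad Q_s=W_\infty-W_\infty\circ S\in L^2 . \tag{B10}
$$

(b) *Proof that $Q_s=0$.* Suppose first that $\mu=0$. Then $\xi=1$ along the tail of the sequence, and $Q=f(E)$ in each of the three regions, with $E=s^2/2-\cos\theta$. Relation (11) passes to the limit and is preserved by $S$. It gives $\int f'(E)s^2q=0$ for all admissible $q$. Hence $f'=0$ and $Q_s=0$.

Suppose now that $\mu>0$. Then $Q$ is smooth by hypoellipticity [14]. Let $\|\cdot\|_L$ be the $L^2$ norm on $L\le|s|\le2L$. Apply (B9) to $Q$, with $W$ replaced by $Q_s$ and $\vartheta$ by $L^{-2}\vartheta(s/L)$. Together with Poincaré's inequality in $s$, this gives

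$$
\|Q-c_L\|_L\lesssim L\,\|Q_s\|_L
$$

for some constant $c_L$. The same constant serves for both signs of $s$, because $Q=Q\circ S$.

Let $\zeta_L$ be a cutoff depending only on $s^2/2-\xi\cos\theta$, equal to 1 for $|s|\le L$ and to 0 for $|s|\ge2L$, with $|\partial_s\zeta_L|\lesssim1/L$. Multiply (B10) by $\zeta_L(Q-c_L)$ and integrate. The transport term drops out, leaving

$$
\int\zeta_LQ_s^2=-\int(\partial_s\zeta_L)(Q-c_L)Q_s\lesssim\|Q_s\|_L^2 .
$$

The right side tends to zero as $L\to\infty$, so again $Q_s=0$. In both cases, $W_\infty$ is even under $S$.

(c) *Cancellation.* By (B4), Plancherel's theorem and $B(\eta/\ell)\to e^{-\eta^3/3}$, the function $\ell G(\theta,\ell s)$ converges in $L^2(ds)$, uniformly in $\theta$, to

$$
G_\infty=R_\infty\sin\theta+(1-\mu)R_\infty',\qquad R_\infty(s)=-\int_0^\infty e^{i\eta s-\eta^3/3}d\eta .
$$

By (B6), $\int(\int W^2ds)^{1/2}d\theta$ is bounded. The first term of (B7) therefore tends to $-\int e^{i\theta}G_\infty W_\infty$.

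Since $R_\infty(-s)=\overline{R_\infty(s)}$, the function $\operatorname{Re}(e^{i\theta}G_\infty)$ is odd under $S$. As $W_\infty$ is even, the real part of the integral is zero. Every subsequence thus has a further subsequence with limit $\chi(\sigma)$, which proves (18).
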